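# Six eigenvalues suffice: a short proof that a pentadiagonal Toeplitz matrix has no regular eigenvalue expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Böttcher, Grudsky and Maximenko proved that the eigenvalues of the Toeplitz matrices generated by $(2\sin(x/2))^4$ have no regular five-term asymptotic expansion. We give an elementary, self-contained proof of about one page: such an expansion would produce a polynomial of degree at most four with five sign changes. The proof uses only the six smallest eigenvalues and assumes nothing about the coefficient functions. As supplements, we recover the positive results of those authors and prove the nonexistence assertion in their conjecture on $(2\sin(x/2))^{2m}$ for every $m\ge3$.

## 1. Introduction

Let $T_n(g)$ be the $n\times n$ symmetric Toeplitz matrix with diagonals $1,-4,6,-4,1$. Its symbol is $g(x)=(2\sin(x/2))^4$. Denote its eigenvalues by $\lambda_{n,1}\le\dots\le\lambda_{n,n}$. The following theorem disproved a conjecture of Ekström, Garoni and Serra-Capizzano [4].

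**Theorem A** (Barrera, Böttcher, Grudsky, Maximenko [1, Theorem 1.1]). *There do not exist continuous functions $f_0,\dots,f_4:[0,\pi]\to\mathbb R$ and constants $C,n_0$ such that*
$$
\Bigl|\lambda_{n,j}-\sum_{k=0}^4\frac{f_k\bigl(\frac{j\pi}{n+1}\bigr)}{(n+1)^k}\Bigr|\le\frac{C}{(n+1)^5}
\qquad\text{for all } n\ge n_0,\ 1\le j\le n.
$$

### Previous work

The only earlier proof I know is the original one. It starts from an exact eigenvalue equation, which Barrera and Grudsky [2] derived from Elouafi's determinant formulas [5]. It then proceeds in five steps.

1. It constructs an expansion in powers of $1/(n+2)$, uniform for $j\ge2\log(n+2)$ [1, Propositions 3.1 and 5.3, Lemma 5.1].
2. It proves that continuous coefficient functions are unique [1, Proposition 4.2].
3. It computes the behaviour of the five coefficient functions near $0$ [1, Lemma 7.1].
4. It finds the asymptotics of $\lambda_{n,1}$ and obtains a contradiction [1, Propositions 6.1 and 8.1].
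5. It transfers the result from $n+2$ to $n+1$, using smoothness and uniqueness of the coefficients.

The leading asymptotics of the smallest eigenvalues go back to Parter [6]. Later work includes exact equations and asymptotic formulas for the sixth power of $2\sin(x/2)$ [8], and expansions on intervals where a general even symbol has nonzero derivative [7].

### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $s$ be an integer. There are no functions $f_0,\dots,f_4:[0,\pi]\to\mathbb R$, continuous or not, such that*
$$
\lambda_{n,j}=\sum_{k=0}^4\frac{f_k\bigl(\frac{j\pi}{n+s}\bigr)}{(n+s)^k}+o(n^{-4})\qquad(n\to\infty)
\tag{1}
$$
*for each $j\in\{1,\dots,6\}$.*

The case $s=1$ contains Theorem A. The case $s=2$ contains [1, Theorem 1.2(c) and Proposition 8.1].

The simplification is that the $f_k$ never have to be identified. If $n+s=jN$, then the argument of $f_k$ is $\pi/N$ for every $j$. After multiplication by $(n+s)^4$, the sum in (1) becomes a polynomial in $j$ of degree at most four, and the true eigenvalues oscillate too much to fit such a polynomial.

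This removes steps 1, 2, 3 and 5, and reduces step 4 to reading off a sign. We also derive the exact equation from scratch by writing down the eigenvectors. **Section 2 is the entire proof, and it uses no result from the literature.** Sections 3 and 4 are supplements.

Several ingredients are borrowed. Comparing matrices of different sizes at a common grid point is the device behind the extrapolation algorithm of [4]; see also [3, Section 7]. Here it serves as an obstruction. Equation (2) below is equivalent to the equation of [2]. Its derivation imitates the classical computation of the modes of a clamped beam, and its roots are counted as in [1, Proposition 5.2]. The alternation of the limiting roots around $(j+\frac12)\pi$ is noted in [1, Section 6].

## 2. Proof of Theorem 1

Given $1\le j\le n$ and $x\in(0,\pi)$, define $M$, $\varepsilon$, $y>0$ and $q$ by
$$
M=n+2,\qquad \varepsilon=(-1)^{j+1},\qquad \sinh\frac y2=\sin\frac x2,\qquad q=\varepsilon e^{-My}.
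$$

**Lemma 2.** *We have $\lambda_{n,j}=g(x)$ for some $x$ satisfying $j\pi<Mx<(j+1)\pi$ and*
$$
\tan\frac{Mx-j\pi}{2}=\frac{\tan(x/2)}{\tanh(y/2)}\cdot\frac{1+q}{1-q}.
\tag{2}
$$

*Proof.* The right side of (2) is positive and continuous on $[j\pi/M,(j+1)\pi/M]\subset(0,\pi)$. Across this interval the left side increases from $0$ to $+\infty$. So (2) has a solution $x$ in the interior. We show that $g(x)$ is an eigenvalue.

The operator
$$
(Dv)(t)=v(t-2)-4v(t-1)+6v(t)-4v(t+1)+v(t+2)
$$
multiplies $e^{zt}$ by $(2\sinh(z/2))^4$, which equals $g(x)$ for $z=\pm ix$ and $z=\pm y$. Hence both functions
$$
u(t)=\sin(xt-j\pi/2),\qquad w(t)=e^{yt}+\varepsilon e^{-yt}
$$
satisfy $Dv=g(x)v$. Both also satisfy $v(-t)=\varepsilon v(t)$. At the points $t_\pm=(M\pm1)/2$, the addition formulas give
$$
\frac{u(t_+)+u(t_-)}{u(t_+)-u(t_-)}=\frac{\tan\frac{Mx-j\pi}2}{\tan(x/2)},
\qquad
\frac{w(t_+)+w(t_-)}{w(t_+)-w(t_-)}=\frac1{\tanh(y/2)}\cdot\frac{1+q}{1-q},
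$$
with nonzero denominators. By (2) the two ratios agree. So for a suitable constant $c$, the function $v=u-cw$ vanishes at $t_+$ and $t_-$. By symmetry it also vanishes at $-t_+$ and $-t_-$.

The sequence $v_r=v\bigl(r-\frac{n+1}2\bigr)$ therefore has $v_{-1}=v_0=v_{n+1}=v_{n+2}=0$. Thus $Dv=g(x)v$ gives $T_n(g)\mathbf v=g(x)\mathbf v$ for $\mathbf v=(v_1,\dots,v_n)^{\mathsf T}$. The sequence $(v_r)$ is a nontrivial combination of four geometric progressions with the distinct ratios $e^{\pm ix},e^{\pm y}$. By Vandermonde's determinant it cannot have four consecutive zeros, so $\mathbf v\ne0$.

Since $g$ is strictly increasing on $(0,\pi)$, the choices $j=1,\dots,n$ give $n$ eigenvalues in strictly increasing order. These must be $\lambda_{n,1},\dots,\lambda_{n,n}$. ∎

*Proof of Theorem 1.* Fix $j$, take $x$ from Lemma 2, and let $n\to\infty$. Then $x\to0$ and $y/x\to1$, so the first factor on the right of (2) tends to $1$. Since $j\pi<Mx<(j+1)\pi$, the number $|q|=e^{-My}$ stays bounded away from $0$ and $1$. Taking arctangents in (2), and using $\arctan\frac{1+q}{1-q}=\frac\pi4+\arctan q$, we get
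$$
Mx=\bigl(j+\tfrac12\bigr)\pi+2\arctan q+o(1).
$$
The sign of $q$ is $(-1)^{j+1}$. Also $(n+s)^4\lambda_{n,j}=(Mx)^4+o(1)$, because $g(x)\sim x^4$. Hence there is $\delta_j>0$ such that
$$
(-1)^{j+1}\Bigl[(n+s)^4\lambda_{n,j}-\pi^4\bigl(j+\tfrac12\bigr)^4\Bigr]\ge\delta_j
\qquad\text{for all large } n.
\tag{3}
$$

Now suppose that (1) holds, and take $n=jN-s$. For $j=1,\dots,6$ we obtain, as $N\to\infty$,
$$
(n+s)^4\lambda_{n,j}=P_N(j)+o(1),
\qquad\text{where}\quad
P_N(t)=\sum_{k=0}^4f_k(\pi/N)\,(Nt)^{4-k}.
\tag{4}
$$
By (3) and (4), for large $N$ the polynomial
$$
P_N(t)-\pi^4\bigl(t+\tfrac12\bigr)^4
$$
has the strict signs $+,-,+,-,+,-$ at $t=1,\dots,6$. It is therefore a nonzero polynomial of degree at most four with at least five zeros, which is impossible. ∎

**Remark.** The number six in Theorem 1 cannot be lowered. If only five values of $j$ are used, each point $\theta=j\pi/(n+s)$ arises from at most five pairs $(n,j)$, and these have distinct $n$. Lagrange interpolation in the variable $1/(n+s)$ then gives values $f_0(\theta),\dots,f_4(\theta)$ for which the error in (1) is zero.

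## 3. Supplement: the positive results of [1]

Lemma 2 also yields the companion statements [1, Theorem 1.2(a),(b)]. The estimates follow the idea of [1, Lemma 5.1]. We keep the notation of Section 2.

**Proposition 3.** *There are smooth functions $d_0,d_1,\dots$ on $[0,\pi]$ and constants $C_0,C_1,\dots$ such that*
$$
\Bigl|\lambda_{n,j}-\sum_{k=0}^p\frac{d_k(j\pi/M)}{M^k}\Bigr|\le\frac{C_p}{M^{p+1}}
$$
*whenever $1\le j\le n$ and either $p\le3$ or $j\ge\frac p2\log M$. The estimate on the range $j\ge\frac p2\log M$ determines $d_0,\dots,d_p$ uniquely among continuous functions.*

*Proof.* Put $\eta(x)=2\arccos\bigl(\cos(x/2)/\sqrt2\bigr)$. This function is smooth on $\mathbb R$, with $0<\eta<2\pi$ and $|\eta'|\le1/\sqrt2$. For $0<x<\pi$ we have
$$
\eta(x)=2\arctan\frac{\sqrt{1+\sin^2(x/2)}}{\cos(x/2)}=2\arctan\frac{\tan(x/2)}{\tanh(y/2)}.
$$
The function $y(x)$ is increasing and concave on $[0,\pi]$, with $y(0)=0$ and $y(\pi/2)=\log(2+\sqrt3)>1$. Thus $y\ge\min(2x/\pi,1)$.

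Take $x$ from Lemma 2 and put $L=\min(2j,M)$. Then $My\ge L\ge2$. Since $r\mapsto2\arctan e^r$ is $1$-Lipschitz, (2) gives
$$
|Mx-j\pi-\eta(x)|\le\Bigl|\log\frac{1+q}{1-q}\Bigr|\le3e^{-L}.
$$

For $|h|\le1$, the map $X\mapsto X-h\eta(X)$ has derivative greater than $1/4$. So the equation $X-h\eta(X)=\theta$ has a unique solution $X(\theta,h)$, which is smooth in $(\theta,h)$. For $h=1/M$ and $\theta=j\pi h$, the last estimate gives $|x-X(\theta,h)|\le12he^{-L}$. Both $x$ and $X(\theta,h)$ lie in $(0,(j+2)\pi h)$, and $|g'(\xi)|\le4|\xi|^3$ for all real $\xi$. Therefore, uniformly in $n$ and $j$,
$$
\lambda_{n,j}=g(X(\theta,h))+O(j^3h^4e^{-L}).
$$
The error is always $O(h^4)$, since $L\ge j$. If $2j\ge p\log M$, then $e^{-L}=O(h^p)$, and the error is $O(h^{p+1})$ because $jh<1$. Taylor's formula in $h$ for $g(X(\theta,h))$, which is uniform in $\theta\in[0,\pi]$, now gives the expansion.

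For uniqueness, suppose that two continuous families first differ at an index $k\le p$. Then $(d_k-\tilde d_k)(j\pi/M)=O(1/M)$ on the stated range. Letting $M\to\infty$ with $j\pi/M$ tending to any given point of $(0,\pi)$ shows that $d_k=\tilde d_k$, a contradiction. ∎

## 4. Supplement: higher powers

Let $g_m(x)=(2\sin(x/2))^{2m}$, and let $T_n(g_m)$ be the Toeplitz matrix of its Fourier coefficients. The closing conjecture of [1] asserts, among other things, that for $m\ge3$ the regular expansion of order $2m$ does not hold uniformly in $j$. The substitution $n+s=jN$ proves this too. I know of no earlier proof for general $m$. The positive assertions of that conjecture are not addressed here.

**Theorem 4.** *Let $m\ge3$ and $s$ be integers, and let $\lambda_{n,1}\le\dots\le\lambda_{n,n}$ now be the eigenvalues of $T_n(g_m)$. There are no functions $f_0,\dots,f_{2m}:[0,\pi]\to\mathbb R$ such that, for every fixed $j\ge1$,*
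$$
\lambda_{n,j}=\sum_{k=0}^{2m}\frac{f_k\bigl(\frac{j\pi}{n+s}\bigr)}{(n+s)^k}+o(n^{-2m})\qquad(n\to\infty).
$$

*Proof.* Suppose that such functions exist.

**Step 1: a limiting polynomial.** The matrix $T_n(g_m)$ is a principal submatrix of the circulant of order $n+m$ with eigenvalues $g_m(2\pi k/(n+m))$, $0\le k<n+m$. Cauchy's interlacing theorem gives
$$
g_m\Bigl(\frac{(j-1)\pi}{n+m}\Bigr)\le\lambda_{n,j}\le g_m\Bigl(\frac{(j+m)\pi}{n+m}\Bigr).
$$
As in (4), there are real polynomials $P_N$ of degree at most $2m$ such that $(jN)^{2m}\lambda_{jN-s,j}=P_N(j)+o(1)$ for each $j$. Their values at $1,\dots,2m+1$ are bounded, so a subsequence converges coefficientwise to a polynomial $P$. The numbers $a_j=P(j)^{1/(2m)}$ satisfy $(j-1)\pi\le a_j\le(j+m)\pi$. Hence $P$ has leading term $(\pi t)^{2m}$, and for large $j$
$$
a_j=\pi j+\varphi(1/j),\qquad\text{with $\varphi$ holomorphic near } 0.
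\tag{5}
$$

**Step 2: the boundary determinant.** Let $Z$ be the set of the $2m$ roots of $z^{2m}=(-1)^m$. Let $F(a)$ be the determinant with columns
$$
(1,z,\dots,z^{m-1},\ e^{az},ze^{az},\dots,z^{m-1}e^{az})^{\mathsf T},\qquad z\in Z.
$$
We claim that $F(a_j)=0$ for $j\ge2$.

Put $\rho=\lambda_{n,j}^{1/(2m)}>0$. For large $n$, the equation $(2-\zeta-\zeta^{-1})^m=\lambda_{n,j}$ has the $2m$ distinct roots
$$
\zeta_z=\exp\bigl(2\operatorname{arsinh}(\rho z/2)\bigr)=1+\rho z+O(\rho^2),\qquad z\in Z.
$$
An eigenvector, padded with $m$ zeros at each end, solves the linear recurrence with these characteristic roots. It is therefore a nontrivial combination of the sequences $(\zeta_z^r)_{0\le r<n+2m}$. The padding zeros show that the $2m\times2m$ matrix with rows $(\zeta_z^r)_{z\in Z}$ and $(\zeta_z^r\zeta_z^{n+m})_{z\in Z}$, $0\le r<m$, is singular.

Row operations within each half replace the factors $\zeta_z^r$ by $((\zeta_z-1)/\rho)^r$. Let $n=jN-s\to\infty$ along the subsequence from Step 1. Then $(\zeta_z-1)/\rho\to z$ and $\zeta_z^{n+m}\to e^{a_jz}$, which proves the claim.

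**Step 3: the leading terms of $F$.** Let $V\ne0$ be the Vandermonde determinant of $Z$. Laplace expansion along the last $m$ rows gives
$$
F(a)=V\sum_{S\subset Z,\ |S|=m}c_S\,e^{a\sigma(S)},
\qquad
\sigma(S)=\sum_{z\in S}z,
\qquad
c_S=\prod_{z\in S,\ z'\in Z\setminus S}\frac1{z-z'}.
$$
Write $Z=R\cup(-R)\cup\{i,-i\}$, where $R$ consists of the $m-1$ roots with positive real part. The number $\gamma=\sigma(R)$ is real. The elements of $R$ with smallest real part are $\omega=\beta+i\kappa$ and $\bar\omega$, where $\beta=\sin(\pi/m)$ and $\kappa=\cos(\pi/m)$. Since $m\ge3$, we have $0<\kappa<1$.

Observe that $\operatorname{Re}\sigma(S)=\gamma-\sum_{z\in S\triangle R}|\operatorname{Re}z|$. The largest value is $\gamma$, attained only at $R\cup\{i\}$ and $R\cup\{-i\}$. The next value is $\gamma-\beta$, attained only at
$$
S_1=R\cup\{-\omega\},\qquad S_2=(R\setminus\{\omega\})\cup\{i,-i\}
$$
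and at their complex conjugates. We have $\sigma(S_1)=\sigma(S_2)=\gamma-\omega$. These two terms do not cancel, because $S_2=-(Z\setminus S_1)$ implies $c_{S_2}=c_{S_1}$. The same holds for their conjugates. Thus, as $a\to+\infty$,
$$
e^{-\gamma a}F(a)=A_+e^{ia}+A_-e^{-ia}+e^{-\beta a}\bigl(B_+e^{i\kappa a}+B_-e^{-i\kappa a}+o(1)\bigr),
\tag{6}
$$
where the constants $A_\pm$ and $B_\pm$ are all nonzero.

**Step 4: the contradiction.** From $F(a_j)=0$, (5) and (6), we get
$$
A_+e^{2i\varphi(1/j)}+A_-=O(e^{-\beta\pi j}).
$$
A function that is holomorphic near $0$ and exponentially small at the points $1/j$ vanishes identically. So $A_+e^{2i\varphi}+A_-\equiv0$, and $\varphi$ is constant. Hence, for large $j$, we have $a_{j+1}-a_j=\pi$, and the first two terms on the right of (6) cancel exactly at $a=a_j$.

Now (6) forces $e^{2i\kappa a_j}\to-B_-/B_+\ne0$. This is impossible, because consecutive terms of this sequence have the ratio $e^{2\pi i\kappa}\ne1$. ∎

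## References

[1] M. Barrera, A. Böttcher, S. M. Grudsky and E. A. Maximenko, *Eigenvalues of even very nice Toeplitz matrices can be unexpectedly erratic*, in: The Diversity and Beauty of Applied Operator Theory, Birkhäuser, 2018; arXiv:1710.05243. Statement numbers refer to the arXiv version.

[2] M. Barrera and S. M. Grudsky, *Asymptotics of eigenvalues for pentadiagonal symmetric Toeplitz matrices*, Oper. Theory Adv. Appl. 259 (2017), doi:10.1007/978-3-319-49182-0_7.

[3] J. M. Bogoya, A. Böttcher, S. M. Grudsky and E. A. Maximenko, *Eigenvalues of Hermitian Toeplitz matrices with smooth simple-loop symbols*, J. Math. Anal. Appl. 422 (2015), 1308–1334.

[4] S.-E. Ekström, C. Garoni and S. Serra-Capizzano, *Are the eigenvalues of banded symmetric Toeplitz matrices known in almost closed form?*, Exp. Math. 27, doi:10.1080/10586458.2017.1320241.

[5] M. Elouafi, *On a relationship between Chebyshev polynomials and Toeplitz determinants*, Appl. Math. Comput. 229 (2014), 27–33.

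[6] S. V. Parter, *Extreme eigenvalues of Toeplitz forms and applications to elliptic difference equations*, Trans. Amer. Math. Soc. 99 (1961), 153–192.

[7] P. Rambour, *Asymptotic behavior of the eigenvalues of Toeplitz matrices with even symbol*, arXiv:2101.11250.

[8] V. Stukopin, S. Grudsky, I. Voronin and M. Barrera, *Asymptotics of the eigenvalues of seven-diagonal Toeplitz matrices of a special form*, arXiv:2111.07196.
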